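\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbn}{\mathbb N}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cla}{\mathcal A}
\newcommand{\clb}{\mathcal B}
\newcommand{\clc}{\mathcal C}
\newcommand{\cld}{\mathcal D}
\newcommand{\cle}{\mathcal E}
\newcommand{\clf}{\mathcal F}
\newcommand{\clh}{\mathcal H}
\newcommand{\cln}{\mathcal N}
\newcommand{\clo}{\mathcal O}
\newcommand{\sfp}{\mathsf P}
\newcommand{\sfq}{\mathsf Q}
\newcommand{\bu}{\mathbf u}
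\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Regularity and dimension spectrum of equivariant spectral triples
for $q$-deformed compact Lie groups and their homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any simply connected compact semisimple Lie group and let $0<q<1$.
A lattice of rank $r\geq1$ generated by dominant weights determines a
homogeneous space $X_q$ of $G_q$, of classical dimension $d$. The quantum
group $G_q$ itself, the quantum Stiefel manifolds and the odd dimensional
quantum spheres arise in this way. On every such space we construct an
equivariant $d^+$-summable spectral triple with surjective index map, over a
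Fr\'echet algebra stable under holomorphic functional calculus. We prove that
it is regular and that its dimension spectrum is simple, equal to
$\{1,\ldots,d\}$ if $r=1$ and to $\{k\in\bbz:k\leq d\}$ if $r\geq2$. The main
theorem of Pal \& Sundar \cite{PS} on $S_q^{2\ell+1}$ is one of the cases with
$r=1$. In place of explicit Clebsch--Gordan coefficients, the proof uses an
approximate recurrence for traces which holds in all Lie types.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33, 17B37

\tableofcontents

\section{Introduction}

A \textbf{spectral triple} $(\cla,\clh,D)$ consists of a $*$-algebra of
operators on a Hilbert space and a self-adjoint operator which has compact
resolvent and bounded commutators with the algebra. It determines a
$K$-homology class, and hence an index map on $K$-theory. The theorem of
Connes and Moscovici \cite{CM} expresses this map through residues of zeta
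functions, provided that the triple is finitely summable, is regular, and has
discrete dimension spectrum. For the formula to reach all of the $K$-theory of
the ambient $C^*$-algebra, one wants these properties on an algebra which is
stable under holomorphic functional calculus.

For a quantum group this programme was first carried out by Connes \cite{Co},
with the triple on $SU_q(2)$ found by Chakraborty and Pal \cite{CP1}. The
isospectral triple on $SU_q(2)$ was treated in \cite{SDLSV}, and further
quantum spheres in \cite{DA}. Pal and Sundar \cite{PS} then proved that the
equivariant triple of \cite{CP3} on $S_q^{2\ell+1}$ is regular with simple
dimension spectrum $\{1,\ldots,2\ell+1\}$. These proofs rest on explicit
formulae for the generators in an orthonormal basis.

For the quantum groups of higher rank less is known. Chakraborty and Pal
\cite{CP2} showed that an equivariant Dirac operator on $L_2(SU_q(\ell+1))$
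has trivial sign when $\ell>1$. They built operators with nontrivial sign on
several copies of this space, and left open whether the $K$-homology classes
are nonzero. Neshveyev and Tuset constructed an isospectral Dirac operator on
every $G_q$ and identified its class \cite{NT1,NT2}. We know of no computation
of the dimension spectrum of an equivariant triple with nonzero class on $G_q$
for a simple group $G$ of rank at least two, not even for $SU_q(3)$.

In this article the theorem of Pal and Sundar is extended to every $G_q$ and
to all of its quotients by stabilizers of highest weight vectors. Such a
quotient $X_q$ is specified by a lattice $\Lambda\neq0$ generated by dominant
weights. Let $r$ be the rank of $\Lambda$ and $d$ the classical dimension of
$X_q$. We define an equivariant Dirac operator on $2^{\lfloor r/2\rfloor}$
copies of $L_2(X_q)$, and a smooth function algebra $C^\infty(X_q)$.
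Theorem~\ref{main} says that the resulting triple is regular and
$d^+$-summable, that its index map is onto $\bbz$, and that its dimension
spectrum is simple and is exactly
\[
 \{1,2,\ldots,d\}\quad\text{if }r=1,\qquad\qquad
 \{k\in\bbz:k\leq d\}\quad\text{if }r\geq2 .
\]
For $S_q^{2\ell+1}$ the operator is the one studied in \cite{PS}, and our
smooth algebra contains the one used there. The operator is not that of
\cite{NT1}, about whose dimension spectrum we make no claim. The flag
manifolds, which would correspond to $r=0$, are not covered.

Section~2 collects definitions and standard facts. Section~3 contains the main
new step. We show that the traces of an operator on the Peter--Weyl blocks of
$L_2(G_q)$ are exponential polynomials in the highest weight, divided by a
denominator that stays away from zero. Boundedness of the operator excludes
the growing exponentials. What remains satisfies a fixed linear recurrence up
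to a small error, and the estimate is good enough to survive the passage to a
smooth algebra. In section~4 we construct the spectral triple, develop a
symbol calculus for it, and compute its index map and dimension spectrum. We
end with an explicit local index formula for $r=1$.

\section{Preliminaries}

\subsection{Regular spectral triples}

Let $(\cla,\clh,D)$ be a spectral triple. Put $\delta=[|D|,\cdot]$ and
$\clh_\infty=\bigcap_k\mathrm{Dom}\,|D|^k$. An operator $T$ on $\clh_\infty$
has \textbf{order} $\leq j$ if $(1+|D|)^{k-j}T(1+|D|)^{-k}$ is bounded for all
$k\in\bbz$. It is \textbf{smoothing} if this holds for every $j$. In forming
complex powers we replace $|D|$ by $1$ on $\ker D$, and we write
$\zeta_T(s)=\Tr(T|D|^{-s})$.

\begin{dfn}[\cite{CM}]\rm
The triple is \textbf{regular} if the operators $\delta^n(a)$ and
$\delta^n([D,a])$, for $a\in\cla$ and $n\geq0$, preserve $\clh_\infty$ and are
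bounded. Let $\mathscr B$ be the algebra they generate. If $\zeta_T$ extends
meromorphically to $\bbc$ for each $T\in\mathscr B$, the set of all poles of
these functions is the \textbf{dimension spectrum}. It is \textbf{simple} if
none of them has a multiple pole.
\end{dfn}

\subsection{Approximation algebras}

Let $\bbc1=\clf_0\subseteq\clf_1\subseteq\cdots$ be finite dimensional
$*$-closed spaces of bounded operators with
$\clf_m\clf_n\subseteq\clf_{m+n}$. Set
\[
 \|b\|_{(k)}=\|b\|+\sup_m\,(1+m)^k\,\mathrm{dist}(b,\clf_m),\qquad
 \clf^\infty=\{b:\|b\|_{(k)}<\infty\text{ for all }k\}.
\]
Equivalently, $\clf^\infty$ consists of the sums $\sum_{m\geq1}b_m$ with
$b_m\in\clf_m$ and $\|b_m\|$ rapidly decreasing. The next lemma is well known
in approximation theory; see \cite{GK}.

\begin{lmma}\label{approx}
The space $\clf^\infty$ is a Fr\'echet $*$-algebra, stable under holomorphic
functional calculus in its norm closure, and
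\begin{equation}\label{leibniz}
 \|ab\|_{(k)}\leq C_k\bigl(\|a\|\,\|b\|_{(k)}+\|a\|_{(k)}\|b\|\bigr).
\end{equation}
\end{lmma}
\prf
Let $a',b'\in\clf_m$ be best approximations of $a,b$. Then $\|b'\|\leq2\|b\|$,
and the identity $ab-a'b'=a(b-b')+(a-a')b'$ gives \eqref{leibniz}. So the
operators with $\|b\|_{(k)}<\infty$ form a Banach $*$-algebra, after rescaling
the norm. Taking $n$th roots in
$\|b^{2n}\|_{(k)}\leq2C_k\|b\|^n\|b^n\|_{(k)}$ shows that the spectral radius
of $b$ in this algebra is at most $\|b\|$. If $b$ is an invertible operator
and $c=\|b\|^{-2}$, the series $b^{-1}=c\sum_n(1-cb^*b)^nb^*$ therefore
converges there. Thus spectra agree, and the Cauchy integrals converge in
every norm $\|\cdot\|_{(k)}$.
\qed

\begin{rmrk}\label{split}\rm
Let $(\varepsilon_m)$ be rapidly decreasing, $\wp$ a polynomial and
$0<\theta<1$. Then $\sum_m\varepsilon_m\min\{1,2^{\wp(m)}\theta^n\}$ is rapidly
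decreasing in $n$. To see this, split the sum at $m=n^\epsilon$, where
$\epsilon>0$ and $\epsilon\deg\wp<1$.
\end{rmrk}

\subsection{The quantum group $G_q$}

Fix $0<q<1$ and a simply connected compact semisimple group $G$ of rank $l$,
with maximal torus $\mathbb T$ and Weyl group $W$. We write $w_0$ for the
longest element of $W$, $\alpha_i$ for the simple roots, $\varpi_i$ for the
fundamental weights and $\rho$ for $\sum\varpi_i$. The weight lattice is
$\sfp$, the set of dominant weights is $\sfp_+$, and
$\sfq_+=\sum\bbn\alpha_i$. In each simple factor the short roots have square
length $2$.

Let $U$ be the quantized enveloping algebra with generators $E_i$, $F_i$ and
$K_\gamma$ ($\gamma\in\sfp$), where $K_\gamma$ acts on vectors of weight $\mu$
by $q^{(\gamma,\mu)}$, and
\[
 \Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\quad
 \Delta F_i=F_i\otimes1+K_{-\alpha_i}\otimes F_i,\quad E_i^*=K_{\alpha_i}F_i .
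\]
Modules are finite dimensional unitary weight modules. The irreducible ones
are $V_\lambda$, $\lambda\in\sfp_+$, with unit highest weight vectors
$v_\lambda$. The algebra $\clo(G_q)$ is spanned by the matrix coefficients
$C_{x,y}(u)=\langle x,uy\rangle$, which are antilinear in $x$. They satisfy
$C_{x,y}C_{x',y'}=C_{x\otimes x',y\otimes y'}$, and $C_{x,fy}=C_{f^*x,y}$ for
an intertwiner $f$. The Haar state $h$ is faithful on the closure $C(G_q)$ of
$\clo(G_q)$ acting on its GNS space $L_2(G_q)$.

We use the following standard facts; see \cite{KS,VY}, or \cite{NTbook} where
the coproduct is the opposite one.

\begin{enumerate}
\item[(Q1)] Characters, and hence tensor product and Levi branching
multiplicities, are the classical ones. If $V_\nu$ occurs in
$Y\otimes V_\lambda$, then $\nu-\lambda$ is a weight of $Y$ and the
multiplicity is at most $\dim Y$. By \cite{PRV}, the multiplicity of
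$V_\lambda$ itself is the dimension of the space of zero weight vectors in the
classical counterpart of $Y$ which are killed by $E_i^{\lambda_i+1}$ for all
$i$, where $\lambda=\sum\lambda_i\varpi_i$.

\item[(Q2)] There are central elements $\mathsf z_1,\ldots,\mathsf z_l\in U$
acting on $V_\lambda$ by the scalars
\[
 \chi_j(\lambda)=\sum_\gamma\dim V_{\varpi_j}[\gamma]\;q^{-2(\gamma,\lambda+\rho)}.
\]

\item[(Q3)] The braidings $\hat R_{V,V'}:V\otimes V'\to V'\otimes V$ are
intertwiners with $\hat R_{V,V'}^*=\hat R_{V',V}$. For weight vectors one has
$\hat R(x\otimes y)=q^{(\wt x,\wt y)}y\otimes x$ whenever $x$ is a highest or
$y$ is a lowest weight vector. On the $V_\nu$-isotypic part of
$V_\lambda\otimes V_\mu$ one has
$\hat R^*\hat R=q^{\cas\nu-\cas\lambda-\cas\mu}$, where
$\cas\lambda=(\lambda,\lambda+2\rho)$.

\item[(Q4)] The coefficient spaces of the $V_\lambda$ are mutually orthogonal
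in $L_2(G_q)$. The map
$C_{x,y}\mapsto d_\lambda^{-1/2}\,\overline{K_{-\rho}x}\otimes y$ is a unitary
from the coefficient space of $V_\lambda$ onto
$\overline{V}_\lambda\otimes V_\lambda$, where
\[
 d_\lambda=q^{-2(\lambda,\rho)}\prod_{\alpha>0}
   \frac{1-q^{2(\lambda+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}}
   \asymp q^{-2(\lambda,\rho)} .
\]
For an orthonormal weight basis $(\xi_i)$ of a module, the matrix
$(C_{\xi_i,\xi_j})$ is unitary. The matrix
$(q^{(\rho,\wt\xi_i-\wt\xi_j)}C_{\xi_i,\xi_j}^*)$ is the corresponding matrix
of the dual module, in an orthonormal basis with weights $-\wt\xi_i$.
\end{enumerate}

\paragraph{Notations.}
For $\lambda=\sum\lambda_i\varpi_i$ we put $|\lambda|=\sum|\lambda_i|$ and
$\deg\lambda=\sum\lambda_i$. An element $t\in\mathbb T$ acts on vectors of
weight $\lambda$ by a scalar $t^\lambda$. The \emph{left weight} of $C_{x,y}$
is $\wt x$. On $L_2(G_q)$ we define unitaries
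\[
 L_tC_{x,y}=t^{\wt x}C_{x,y},\qquad R_tC_{x,y}=t^{\wt y}C_{x,y}.
\]
The projection onto the coefficient space of $V_\lambda$ is $p_\lambda$, and
$P_\lambda\leq p_\lambda$ is the projection onto
$\{C_{v_\lambda,y}:y\in V_\lambda\}$. Both are zero if $\lambda\notin\sfp_+$.
We put $N=\sum_\lambda|\lambda|\,p_\lambda$.

The letter $C$ stands for a positive constant and $\wp$ for a polynomial with
positive coefficients. They may change from line to line. They never depend on
the weight $\lambda$, on torus elements, on the filtration degree $m$, or on
the chosen operator of filtration degree $m$.

\section{Traces of band operators}

\subsection{The algebra $\clb^\infty$}

Let $Y_0=\bbc\oplus V_{\varpi_1}\oplus\cdots\oplus V_{\varpi_l}$, let $\Xi$ be
its set of weights, and put $m_0=\max_{\mu\in\Xi}|\mu|$. The coefficient
spaces $\clo_m$ of $Y_0^{\otimes m}$ are $*$-closed and increase to
$\clo(G_q)$. For $a\in\clo(G_q)$ and $\mu\in\sfp$ define the band operator
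\[
 a_\mu=\sum_\lambda p_{\lambda+\mu}\,a\,p_\lambda .
\]
Let $\clb_m$ be the span of the products
$a^{(m)}_{\mu_m}\cdots a^{(1)}_{\mu_1}$ with $a^{(k)}\in\clo_1$ and
$\mu_k\in\Xi$. Then $\clo_m\subseteq\clb_m$, and lemma~\ref{approx} gives a
Fr\'echet algebra $\clb^\infty$ of operators on $L_2(G_q)$.

Each $b\in\clb_m$ decomposes as
\begin{equation}\label{degree}
 b=\sum_{|k|\leq m_0m}b^{[k]},\qquad b^{[k]}\in\clb_m,\quad
 [N,b^{[k]}]=k\,b^{[k]},\quad\|b^{[k]}\|\leq\|b\|.
\end{equation}
We say that $b^{[k]}$ has \emph{degree} $k$. It follows that $\clb^\infty$ is
stable under $[N,\cdot]$ and that its elements have order $\leq0$ with respect
to $N$.

\subsection{Isotypic projections}

We shall express isotypic projections through the centre of $U$. The
denominators will be the functions
\[
 \Upsilon_{\mu\mu'}(\lambda)=\sum_{j=1}^lq^{4(\varpi_j,\lambda)}
   \bigl(\chi_j(\lambda+\mu)-\chi_j(\lambda+\mu')\bigr)^2,
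   \qquad\mu,\mu'\in\Xi,\ \mu\neq\mu' .
\]

\begin{lmma}\label{gap}
The function $\Upsilon_{\mu\mu'}$ is a polynomial in the variables
$q^{2(\alpha_i,\lambda)}$. One has
$C^{-1}\leq\Upsilon_{\mu\mu'}(\lambda)\leq C$ whenever $\lambda$,
$\lambda+\mu$ and $\lambda+\mu'$ are dominant.
\end{lmma}
\prf
The first statement and the upper bound follow from
\begin{equation}\label{chi}
 q^{2(\varpi_j,\lambda)}\chi_j(\lambda+\mu)=\sum_{\beta\in\sfq_+}
 \dim V_{\varpi_j}[\varpi_j-\beta]\;q^{-2(\varpi_j-\beta,\mu+\rho)}q^{2(\beta,\lambda)} .
\end{equation}
Suppose that $\Upsilon_{\mu\mu'}$ tends to zero along a sequence of weights as
in the statement. After passing to a subsequence, the coordinates indexed by
some set $I'$ are constant and the others tend to infinity. Let $\lambda$ be
any term of this subsequence. In the limit of \eqref{chi} only the terms with
$\beta\in\sum_{i\in I'}\bbn\alpha_i$ remain. So the limit is
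$q^{2(\varpi_j,\lambda)}\chi'_j(q^{-2(\lambda+\mu+\rho)})$. Here $\chi'_j$ is
the irreducible character with highest weight $\varpi_j$ of the Levi subgroup
belonging to $I'$, viewed as a function on the complexified torus.

Thus every $\chi'_j$ takes the same value at $q^{-2(\lambda+\mu+\rho)}$ and at
$q^{-2(\lambda+\mu'+\rho)}$. The $\chi'_j$, together with the inverses of
those with $j\notin I'$, generate the character ring of the Levi subgroup, so
they separate the orbits of its Weyl group. Hence $\lambda+\mu+\rho$ and
$\lambda+\mu'+\rho$ are $W$-conjugate. Both are dominant, which gives the
contradiction $\mu=\mu'$.
\qed

For $\vec\mu=(\mu_1,\ldots,\mu_n)\in\Xi^n$ define a projection
$\Pi_{\vec\mu}(\lambda)$ on $Y_0^{\otimes n}\otimes V_\lambda$ as the product
of $n$ commuting projections. The $k$th of these projects the last $k+1$
tensor factors onto their isotypic part of highest weight
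$\lambda+\mu_1+\cdots+\mu_k$.

Fix $m\geq1$, and put $M=m_0m$ and $Y=Y_0^{\otimes m}$. A \emph{cell} is a
subset $\Omega$ of $\sfp_+$ obtained by prescribing $\min(\lambda_i,2M)$ for
every $i$. The weight $\nu$ with coordinates $\nu_i=\min(\lambda_i,M)$ is
constant on a cell. Let $\iota_\lambda:V_\lambda\to V_\nu\otimes V_{\lambda-\nu}$
be the isometric intertwiner sending $v_\lambda$ to
$v_\nu\otimes v_{\lambda-\nu}$. On $\Omega$ define
\begin{equation}\label{denominator}
 \Upsilon(\lambda)=\prod_{(\gamma,\mu,\mu')}\Upsilon_{\mu\mu'}(\lambda+\gamma)^{lM}.
\end{equation}
The product is over those $\gamma\in\sfp$ with $|\gamma|\leq lM$ and those
$\mu\neq\mu'$ in $\Xi$ for which $\lambda+\gamma$, $\lambda+\gamma+\mu$ and
$\lambda+\gamma+\mu'$ are dominant for all $\lambda\in\Omega$. Counted with
multiplicity, it has at most $\wp(m)$ factors.

Let $\cle_k$ be the span of the functions $\lambda\mapsto q^{(\gamma,\lambda)}$
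with $\gamma\in\sfp$ and $|\gamma|\leq k$. Let $U_k$ be the span of the
products of at most $k$ of the elements $E_i,F_i,K_{\pm\varpi_i}$.

\begin{lmma}\label{projections}
Let $\Pi(\lambda)$ be either $\Pi_{\vec\mu}(\lambda)$, with $\vec\mu\in\Xi^m$,
acting on $Y\otimes V_\lambda$, or $\iota_\lambda\iota_\lambda^*$ acting on
$V_\nu\otimes V_{\lambda-\nu}$. There are finitely many $g_k\in\cle_{\wp(m)}$,
$u_k\in U_{\wp(m)}$ and operators $A_k$ on the first tensor factor such that
\[
 \Upsilon(\lambda)\Pi(\lambda)=\sum_kg_k(\lambda)\,A_k\otimes u_k
 \qquad\text{for all }\lambda\in\Omega .
\]
\end{lmma}
\prf
Let $\vec\mu\in\Xi^n$ and write $\lambda^k=\lambda+\mu_1+\cdots+\mu_{k-1}$. If
one of $\lambda^2,\ldots,\lambda^{n+1}$ is not dominant, then
$\Pi_{\vec\mu}(\lambda)=0$. Otherwise we claim that $\Pi_{\vec\mu}(\lambda)$
equals
\begin{equation}\label{interpolation}
 \prod_{k=1}^n\prod_{\mu'}
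 \frac{\sum_jq^{4(\varpi_j,\lambda^k)}
   \bigl(\chi_j(\lambda^k+\mu_k)-\chi_j(\lambda^k+\mu')\bigr)
   \bigl(\mathsf z_j^{(k)}-\chi_j(\lambda^k+\mu')\bigr)}
 {\Upsilon_{\mu_k\mu'}(\lambda^k)} .
\end{equation}
Here $\mu'$ runs over the elements of $\Xi\setminus\{\mu_k\}$ with
$\lambda^k+\mu'$ dominant, and $\mathsf z_j^{(k)}$ is the action of
$\mathsf z_j$ on the last $k+1$ factors. Indeed, on the range of the first
$k-1$ projections, the last $k+1$ factors contain only modules
$V_{\lambda^k+\mu''}$ with $\mu''\in\Xi$. The $k$th term of
\eqref{interpolation} acts on such a module by $1$ if $\mu''=\mu_k$ and by $0$
otherwise.

The last leg of $\mathsf z_j^{(k)}$ lies in the span of the second legs of
$\Delta\mathsf z_j$, and so in $U_C$. Each numerator in \eqref{interpolation}
therefore belongs to $\cle_C\otimes\End(Y_0^{\otimes n})\otimes U_C$.

If all coordinates of $\gamma$ are at least $-2M$, the dominance of
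$\lambda+\gamma$ does not depend on $\lambda\in\Omega$. So for $n=m$ the same
factors occur in \eqref{interpolation} throughout $\Omega$. Their denominators
are among the factors of \eqref{denominator}, and the first case follows.

For the second case write $\nu=\mu_1+\cdots+\mu_n$ with fundamental weights
$\mu_k$, so that $n\leq lM$. Embed $V_\nu$ in
$V_{\mu_n}\otimes\cdots\otimes V_{\mu_1}\subseteq Y_0^{\otimes n}$. Then
$\iota_\lambda\iota_\lambda^*$ is the compression of
$\Pi_{\vec\mu}(\lambda-\nu)$ to $V_\nu\otimes V_{\lambda-\nu}$. The shifts of
$\lambda$ which now occur have coordinates at least $-M-m_0\geq-2M$, and the
same argument applies.
\qed

\subsection{The trace recurrence}

Call $t\in\mathbb T$ \emph{generic} if $t^\beta\neq1$ for every nonzero
$\beta$ in the root lattice. Generic elements are dense. The cyclicity
argument in the next proof is the one used by Etingof and Kirillov \cite{EK}
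to construct radial parts.

\begin{lmma}\label{radial}
Let $u\in U_k$. The function $\lambda\mapsto\langle v_\lambda,uv_\lambda\rangle$
on $\sfp_+$ lies in $\cle_{Ck}$. For generic $t$, the function
$\lambda\mapsto\Tr_{V_\lambda}(ut)$ lies in $\sum_{w\in W}t^{w\lambda}\cle_{Ck}$.
\end{lmma}
\prf
Write $u$ as a combination of elements $\mathbf FK_\gamma\mathbf E$, where
$\mathbf F$ and $\mathbf E$ are words of length at most $k$ in the $F_i$ and
the $E_i$ respectively, and $|\gamma|\leq Ck$. The first statement is then
clear. Only terms of weight zero contribute to the trace. If $\mathbf E$ has
weight $\beta\neq0$, cyclicity gives
\[
 \bigl(1-t^{-\beta}q^{-(\gamma,\beta)}\bigr)\Tr(\mathbf FK_\gamma\mathbf Et)
 =t^{-\beta}\Tr([\mathbf E,\mathbf F]K_\gamma t).
\]
The factor on the left is nonzero and independent of $\lambda$. Reordering the
right side gives shorter words, and $|\gamma|$ grows by at most $C$ for each
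letter lost. By induction we are reduced to $\Tr(K_\gamma t)$ with
$|\gamma|\leq Ck$. Here Weyl's character formula applies, since its
denominator does not vanish for generic $t$.
\qed

\begin{ppsn}\label{exppoly}
Let $b\in\clb_m$ and let $t,t'$ be generic. As functions of $\lambda$ in a
cell $\Omega$,
\begin{align*}
 \Upsilon(\lambda)^3\Tr(b\,p_\lambda L_tR_{t'})
   &\in\sum_{w,w'\in W}t^{w\lambda}\,(t')^{w'\lambda}\,\cle_{\wp(m)},\\
 \Upsilon(\lambda)^3\Tr(b\,P_\lambda R_{t'})
   &\in\sum_{w'\in W}(t')^{w'\lambda}\,\cle_{\wp(m)} .
\end{align*}
\end{ppsn}
\prf
By linearity we may take
$b=(C_{\xi_m,\eta_m})_{\mu_m}\cdots(C_{\xi_1,\eta_1})_{\mu_1}$. We may also
assume that $\sum\mu_k=0$, as otherwise the traces vanish. Put
$\xi=\xi_m\otimes\cdots\otimes\xi_1$ and
$\eta=\eta_m\otimes\cdots\otimes\eta_1$. For $x,y\in V_\lambda$,
\begin{equation}\label{action}
 b\,C_{x,y}=C_{\xi\otimes x,\;\Pi_{\vec\mu}(\lambda)(\eta\otimes y)} .
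\end{equation}

We first identify the spaces $\Hom_U(V_\lambda,Y\otimes V_\lambda)$ for
different $\lambda\in\Omega$. For $\Phi$ in this space put
$\langle\Phi\rangle=(1\otimes v_\lambda^*)\Phi v_\lambda\in Y[0]$. The map
$\Phi\mapsto\langle\Phi\rangle$ is injective. Indeed, if $\Phi\neq0$, a nonzero
component of $\Phi v_\lambda$ of maximal weight in the second factor is killed
by every $1\otimes E_i$, and so lies in $Y\otimes v_\lambda$. For
$\Phi\in\Hom_U(V_\nu,Y\otimes V_\nu)$ put
\[
 \Phi^\lambda=(1\otimes\iota_\lambda^*)(\Phi\otimes1)\iota_\lambda
 \in\Hom_U(V_\lambda,Y\otimes V_\lambda).
\]
(Lifts of this kind are used in \cite{VV} to compare matrix blocks.) Then
$\langle\Phi^\lambda\rangle=\langle\Phi\rangle$, so $\Phi\mapsto\Phi^\lambda$
is injective. The two spaces have the same dimension by (Q1), because the
$i$th condition there is vacuous once $\lambda_i\geq M$. Hence the map is
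bijective.

Choose a basis $(\Phi_i)$ of $\Hom_U(V_\nu,Y\otimes V_\nu)$ for which the
vectors $y_i=\langle\Phi_i\rangle$ are orthonormal. The intertwiner
$\Pi_{\vec\mu}(\lambda)$ is supported on the $V_\lambda$-isotypic part, and
$(\Phi_i^\lambda)^*(y_j\otimes v_\lambda)=\delta_{ij}v_\lambda$. Therefore
\[
 \Pi_{\vec\mu}(\lambda)=\sum_{i,j}\pi_{ij}(\lambda)\,\Phi_i^\lambda(\Phi_j^\lambda)^*,
 \qquad
 \pi_{ij}(\lambda)=\langle y_i\otimes v_\lambda,\Pi_{\vec\mu}(\lambda)(y_j\otimes v_\lambda)\rangle .
\]
The operators $A_i=\Phi_i^*(\xi\otimes\cdot)$ and
$A'_j=\Phi_j^*(\eta\otimes\cdot)$ on $V_\nu$ do not depend on $\lambda$.
Equation \eqref{action} becomes
\[
 b\,C_{x,y}=\sum_{i,j}\pi_{ij}(\lambda)\,
 C_{\iota_\lambda^*(A_i\otimes1)\iota_\lambda x,\;\iota_\lambda^*(A'_j\otimes1)\iota_\lambda y},
\]
and consequently
\[
 \Tr(b\,p_\lambda L_tR_{t'})=\sum_{i,j}\pi_{ij}(\lambda)\,
 \Tr\bigl((A_i^*t\otimes t)\iota_\lambda\iota_\lambda^*\bigr)\,
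 \Tr\bigl((A'_jt'\otimes t')\iota_\lambda\iota_\lambda^*\bigr).
\]
Multiply each of the three factors by $\Upsilon(\lambda)$ and apply
lemmas~\ref{projections} and~\ref{radial}. This proves the first assertion.
The trace $\Tr(bP_\lambda R_{t'})$ is given by the same formula with the
middle factor replaced by the constant $\langle v_\nu,A_i^*v_\nu\rangle$. As
$\Upsilon\in\cle_{\wp(m)}$, the second assertion follows too.
\qed

Extend functions on $\sfp_+$ by zero to $\sfp$, and put
\[
 (B_if)(\lambda)=f(\lambda-\varpi_i),\qquad
 \Theta_{i,t}=\prod_{w\in W}(1-t^{w\varpi_i}B_i)^{|W|},\qquad
 \Theta_t=\prod_{i=1}^l\Theta_{i,t}.
\]

\begin{thm}\label{recurrence}
Let $b\in\clb^\infty$. Let either $t\in\mathbb T$ and
$f(\lambda)=\Tr(b\,p_\lambda L_t)$, or $t=1$ and $f(\lambda)=\Tr(bP_\lambda)$.
Then $\Theta_tf$ is rapidly decreasing on $\sfp$, uniformly in $t$.
\end{thm}
\prf
Choose $\theta\in(0,1)$ with $q^{(\gamma,\lambda)}\in\theta^\bbz$ for all
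$\gamma,\lambda\in\sfp$. Suppose first that $b\in\clb_m$ and $\|b\|\leq1$. Then
\begin{equation}\label{trivial}
 |f(\lambda)|\leq(\dim V_\lambda)^2\leq C(1+|\lambda|)^C .
\end{equation}
We claim that for every $i$ and every $\lambda\in\sfp_+$,
\begin{equation}\label{onevariable}
 |\Theta_{i,t}f(\lambda)|\leq2^{\wp(m)}(1+|\lambda|)^C\,\theta^{\lambda_i/2}.
\end{equation}
For $\lambda_i<2M+|W|^2$ this follows from \eqref{trivial}. It remains to
consider a ray $\lambda(n)=\lambda^0+n\varpi_i$, $n\geq0$, with
$\lambda^0_i=2M$. Such a ray lies in one cell. Put
$g(n)=(\Upsilon^3f)(\lambda(n))$, and let $\mathsf S$ be the shift
$(\mathsf Sg)(n)=g(n+1)$.

For generic $t,t'$, the restriction to the ray of the first function in
proposition~\ref{exppoly} is killed by
$\prod_{|j|\leq\wp(m)}\prod_{w,w'}
(\mathsf S-\theta^jt^{w\varpi_i}(t')^{w'\varpi_i})$. By continuity this holds
for all $t,t'$. The same is true of the second function, with $t=1$. Taking
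$t'=1$ we get, in both cases,
\[
 \prod_{|j|\leq\wp(m)}\ \prod_{w\in W}
   (\mathsf S-\theta^jt^{w\varpi_i})^{|W|}\,g=0 .
\]
By lemma~\ref{gap} and \eqref{trivial},
$|g(n)|\leq2^{\wp(m)}(1+|\lambda(n)|)^C$. If $|c|>1$, then $\mathsf S-c$ is
injective on sequences of polynomial growth. The factors with $j<0$ can
therefore be removed. Hence the sequence
$\tilde g=\prod_w(\mathsf S-t^{w\varpi_i})^{|W|}g$ satisfies
$\prod_{k=1}^L(\mathsf S-c_k)\tilde g=0$, where $L\leq\wp(m)$ and
$|c_k|\leq\theta$. It follows that
\[
 \sum_{n\geq0}\tilde g(n)x^n=\frac{A(x)}{\prod_k(1-c_kx)},
\]
where $A$ is a polynomial of degree less than $L$, and the moduli of its
coefficients add up to at most $2^L\sum_{n<L}|\tilde g(n)|$. Cauchy's estimate
on the circle $|x|=\theta^{-1/2}$ gives
\[
 |\tilde g(n)|\leq2^{\wp(m)}(1+|\lambda^0|)^C\theta^{n/2}.
\]

It remains to divide by $\Upsilon^3$. Put
$\upsilon(n)=\Upsilon(\lambda(n))^{-3}$. Each factor of \eqref{denominator}
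lies in $[C^{-1},C]$, and is one of finitely many polynomials evaluated at
variables in $(0,1]$. Only the $i$th variable moves along the ray, and it is
at most $q^{2n}\leq\theta^n$. Hence $\upsilon(n)\leq2^{\wp(m)}$ and
$|\upsilon(n+1)-\upsilon(n)|\leq2^{\wp(m)}\theta^n$. The value of
$\Theta_{i,t}f$ at $\lambda(n+|W|^2)$ differs from $\upsilon(n)\tilde g(n)$ by
a combination, with bounded coefficients, of the terms
$(\upsilon(n+k)-\upsilon(n))g(n+k)$ with $0\leq k\leq|W|^2$. This proves
\eqref{onevariable}.

The function $\Theta_tf$ is supported in $\sfp_+$. Given $\lambda\in\sfp_+$,
choose $i$ with $\lambda_i\geq|\lambda|/l$. The operators $\Theta_{j,t}$ with
$j\neq i$ do not change the $i$th coordinate, so
\[
 |\Theta_tf(\lambda)|\leq C(1+|\lambda|)^C
   \min\{1,\,2^{\wp(m)}\theta^{|\lambda|/2l}\}.
\]
For a general $b=\sum b_m$ in $\clb^\infty$, add these estimates and use
remark~\ref{split}.
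\qed

\section{$G_q$-equivariant spectral triple}

\subsection{The spectral triple}

Let $\Lambda\neq0$ be a subgroup of $\sfp$ generated by dominant weights. Let
$r$ be its rank, and put $\Lambda_+=\Lambda\cap\sfp_+$. Let $I_0$ be the set of
indices $i$ such that $\lambda_i=0$ for all $\lambda\in\Lambda$, and let $J$ be
its complement. Fix $\omega\in\Lambda_+$ with $\omega_j>0$ for all $j\in J$.

Let $H\subseteq G$ be the common stabilizer of the classical highest weight
vectors with weights in $\Lambda_+$. It is generated by the semisimple
subgroup belonging to $I_0$ and by the annihilator
$\Lambda^\perp\subseteq\mathbb T$. Put $X=H\backslash G$ and $d=\dim X$. Since
$X$ is a bundle of $r$-tori over a flag manifold, $d\equiv r\pmod2$.

For a module $V$, let $V^H$ be the span of the vectors with weights in
$\Lambda$ which are killed by $E_i$, and hence by $F_i$, for all $i\in I_0$.
The quantum homogeneous space (see \cite{NT3}) is given by the $*$-algebra
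\[
 \clo(X_q)=\mathrm{span}\{C_{x,y}:\lambda\in\sfp_+,\ x\in V_\lambda^H,\ y\in V_\lambda\}.
\]
Let $C(X_q)$ be its closure in $C(G_q)$, and $\clh=L_2(X_q)$ its closure in
$L_2(G_q)$. As $h$ is faithful, $C(X_q)$ acts faithfully on $\clh$.

The choice $\Lambda=\sfp$ gives $G_q$. For $G=SU(n)$ or $Sp(n)$, the first $k$
fundamental weights give the quantum Stiefel manifolds of complex or
quaternionic $k$-frames. The case $r=1$ includes the odd dimensional spheres,
the quaternion spheres and $SO_q(n-2)\backslash SO_q(n)$.

The spaces $p_\lambda\clh$ have the classical dimensions, and the classical
Laplacian acts on their counterparts by $\cas\lambda\asymp|\lambda|^2$. So
Weyl's law for $X$ gives
\begin{equation}\label{weyl}
 \dim\bigl(1_{[0,n]}(N)\clh\bigr)\asymp n^d .
\end{equation}

The Dirac operator is built from the Hardy projection
$P=\sum_{\lambda\in\Lambda_+}P_\lambda$ on $\clh$. Let $\bbs$ be the spinor
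module of the Euclidean space $\Lambda_\bbr=\Lambda\otimes\bbr$. It has
dimension $2^{\lfloor r/2\rfloor}$ and is graded when $r$ is even. Clifford
multiplication satisfies $\cl(x)^*=\cl(x)$ and $\cl(x)^2=\|x\|^2$. Put
$\hat\omega=\omega/\|\omega\|$. For $r=1$ we take $\cl(\hat\omega)=1$.

Choose a closed circular cone $\Gamma\subseteq\Lambda_\bbr$ around $\omega$,
narrow enough that $x_j\geq|x|/C$ for $x\in\Gamma$ and $j\in J$. Choose a
smooth map $\bu$ from $\Lambda_\bbr\setminus\{0\}$ to the unit sphere which is
homogeneous of degree $0$, equals $-\hat\omega$ outside $\Gamma$, and is
homotopic to $x\mapsto x/\|x\|$. For $r=1$ this is $x/\|x\|$ itself. For
$r\geq2$ one stretches a small cap around $\hat\omega$ over the whole sphere.

\begin{dfn}\rm
On $\clh\otimes\bbs$ put
\[
 F=-1\otimes\cl(\hat\omega)+\sum_{0\neq\lambda\in\Lambda_+}
      P_\lambda\otimes\cl(\bu(\lambda)+\hat\omega),\qquad D=(N+r-1)F .
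\]
\end{dfn}

The operator $F$ acts as $\cl(\bu(\lambda))$ on $P_\lambda\clh\otimes\bbs$ for
$\lambda\neq0$, and as $-\cl(\hat\omega)$ on the orthogonal complement of these
spaces. It is thus a self-adjoint unitary commuting with $N$, and it is odd
when $r$ is even. So $|D|=N+r-1$ and $\delta=[N,\cdot]$. The projections
$p_\lambda$ and $P_\lambda$ commute with the right regular representation of
$G_q$, and hence $D$ is equivariant. For $r=1$ one has simply $D=N(2P-1)$.

\subsection{The smooth function algebra $C^\infty(X_q)$}

Put $\cla_m=\clo_m\cap\clo(X_q)$ and define $C^\infty(X_q)=\cla^\infty$. By
lemma~\ref{approx}, this is a dense Fr\'echet $*$-subalgebra of $C(X_q)$ which
contains $\clo(X_q)$ and is stable under holomorphic functional calculus.

Let $\clc$ be the algebra generated by the band operators $a_\mu$ with
$a\in\clo(X_q)$, filtered by $\clc_m=\clc\cap\clb_m$. The algebra
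$\clc^\infty\subseteq\clb^\infty$ leaves $\clh$ invariant. By \eqref{degree}
it contains the algebra
\[
 \cld=\text{the algebra generated by all }\delta^n(a),\qquad
 a\in C^\infty(X_q),\ n\geq0.
\]
From now on these operators are restricted to $\clh$. Recall that a
\emph{quasi-polynomial} is a function on a lattice which is a polynomial on
each coset of some subgroup of finite index.

\begin{ppsn}\label{traces}
Let $b\in\clc^\infty$.
\begin{enumerate}
\item The sequence $c_b(n)=\Tr_\clh(b\,1_{\{n\}}(N))$ is the sum of a
quasi-polynomial of degree less than $d$ and a rapidly decreasing sequence.
\item On $\Lambda\cap\Gamma$, the function $\Tr(bP_\lambda)$ is the sum of a
polynomial and a rapidly decreasing function.
\end{enumerate}
\end{ppsn}
\prf
(1) Write $\Tr_{L_2(G_q)}(b\,p_\lambda L_t)=\sum_\kappa f(\lambda,\kappa)t^\kappa$.
For $\xi\in V^H$ and $i\in I_0$ one has $E_i(\xi\otimes x)=\xi\otimes E_ix$ and
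$F_i(\xi\otimes x)=\xi\otimes F_ix$. Hence $p_\lambda bp_\lambda$ commutes with
the action of these generators on the first index of $C_{x,y}$. Its part that
preserves left weights commutes with the whole Levi subalgebra belonging to
$I_0$. So $\sum_\kappa f(\lambda,\kappa)t^\kappa$ is a combination of
irreducible Levi characters, whose coefficients are the traces of this part on
the spaces of Levi highest weight vectors. Multiplying by the Weyl denominator
of the Levi subgroup, whose Weyl group we call $W_0$, we find
\[
 c_b(n)=\sum_{w\in W_0}\mathrm{sgn}(w)\sum_{|\lambda|=n}\ \sum_{\kappa\in\Lambda}
   f(\lambda,\kappa+\rho-w\rho).
\]

List the pairs $(\varpi_i,w\varpi_i)$, for $1\leq i\leq l$ and $w\in W$, each
repeated $|W|$ times, as $\mathbf v_k=(\varpi_{i_k},\gamma_k)$,
$1\leq k\leq L$. Let $g$ be obtained from $f$ by taking backward differences
along all the $\mathbf v_k$. It is supported where $\lambda\in\sfp_+$ and
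$|\kappa|\leq C|\lambda|$. Taking Fourier coefficients in
theorem~\ref{recurrence} shows that $g$ is rapidly decreasing on
$\sfp\times\sfp$. Conversely
$f(\mathbf x)=\sum_{\mathbf n\in\bbn^L}g(\mathbf x-\sum n_k\mathbf v_k)$, a
finite sum. Therefore
\begin{equation}\label{convolution}
 c_b(n)=\sum_{w\in W_0}\mathrm{sgn}(w)\sum_{\lambda,\kappa}
  g(\lambda,\kappa)\,\cln(n-|\lambda|,\ \rho-w\rho-\kappa),
\end{equation}
where $\cln(n,\kappa)$ is the number of $\mathbf n\in\bbn^L$ with $\sum n_k=n$
and $\sum n_k\gamma_k\in\kappa+\Lambda$.

The function $\cln$ counts the finitely many solutions of a system of linear
equations and congruences with integer parameters. Such a function is
piecewise quasi-polynomial: the parameter lattice is partitioned by finitely
many rational polyhedra, on each of which it agrees with a quasi-polynomial
(\cite{Wo}, applied in each orthant). For fixed $\kappa$, the points
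$(n,\kappa)$ with $n\geq C(1+|\kappa|)$ all lie in one piece. There
$\cln(n,\kappa)=\cln_\kappa(n)$, where the $\cln_\kappa$ are quasi-polynomials
with a common period, bounded degree and coefficients $O((1+|\kappa|)^C)$.

Substituting the $\cln_\kappa$ in \eqref{convolution} gives a convergent sum,
which is a quasi-polynomial. For large $n$ the substitution changes only terms
with $|\lambda|+|\kappa|\geq n/C$, so the error is rapidly decreasing. The
bound on the degree follows from $\sum_{k\leq n}|c_b(k)|=O(n^d)$, which holds
by \eqref{weyl}.

(2) Put $f(\lambda)=\Tr(bP_\lambda)$ and $k=|W|^2$. On the face
$\sum_{j\in J}\bbn\varpi_j$ one has $\Theta_1f=\prod_{j\in J}(1-B_j)^kf$, where
$\Theta_1$ is $\Theta_t$ at $t=1$. So for $\lambda$ in this face
\[
 f(\lambda)=\sum_{\gamma}(\Theta_1f)(\gamma)
   \prod_{j\in J}\binom{\lambda_j-\gamma_j+k-1}{k-1},
\]
where $\gamma$ runs over the points of the face with $\gamma_j\leq\lambda_j$
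for all $j$. Read the binomial coefficients as polynomials and sum over the
whole face. By theorem~\ref{recurrence} the result is a polynomial in
$\lambda$. If $\lambda\in\Gamma$, the added terms have
$|\gamma|\geq|\lambda|/C$, and their sum is rapidly decreasing.
\qed

Let $\bar c_b$ be the average of the polynomials which make up the
quasi-polynomial in part~(1). Sum over residue classes, and recall that the
only pole of a Hurwitz zeta function is simple, at $1$, with residue $1$. This
gives the following.

\begin{crlre}\label{bulk}
For $b\in\clc^\infty$, the function $\Tr_\clh(b|D|^{-s})$ extends
meromorphically to $\bbc$, with at most simple poles, all in
$\{1,\ldots,d\}$. Its residue at $k$ is the coefficient of $(n+r-1)^{k-1}$
when $\bar c_b(n)$ is expanded in powers of $n+r-1$.
\end{crlre}

\subsection{Left multiplication operators}

Next we show that multiplication operators almost preserve the range of $P$
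away from the walls. The reason is that $\xi\otimes v_\lambda$ is close to a
highest weight vector. A closely related asymptotic property is conjectured in
\cite{BGN}, and verified there for certain weights of $SU(n)$, in a study of
the spaces $\bigoplus_nV_{n\lambda}$. The estimate we need comes directly from
the braiding.

\begin{lmma}\label{blocks}
Let $\xi,\eta\in V_\mu$ be unit vectors, with $\xi$ of weight $\kappa$, and put
$a=C_{\xi,\eta}$. Let $\lambda$ and $\nu=\lambda+\kappa+\beta$ be dominant. Then
\[
 \|p_\nu ap_\lambda\|\leq C\,(\dim V_\mu)\,q^{(\rho,\beta)},\qquad
 \|p_\nu aP_\lambda\|\leq2^{\wp(|\mu|)}q^{(\beta,\lambda)} .
\]
\end{lmma}
\prf
Let $f_k:V_\nu\to V_\mu\otimes V_\lambda$ be isometric intertwiners which
decompose the $V_\nu$-isotypic part orthogonally. There are at most
$\dim V_\mu$ of them. Under the unitaries of (Q4),
\[
 p_\nu ap_\lambda=q^{-(\rho,\kappa)}(d_\lambda/d_\nu)^{1/2}\sum_k
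 \overline{f_k^*(\xi\otimes\cdot)}\otimes f_k^*(\eta\otimes\cdot).
\]
This gives the first bound. On the range of $P_\lambda$ we gain a factor
$\max_k\|f_k^*(\xi\otimes v_\lambda)\|$. By (Q3),
$\xi\otimes v_\lambda=q^{-(\kappa,\lambda)}\hat R(v_\lambda\otimes\xi)$, and
this factor is at most
\[
 q^{-(\kappa,\lambda)+\frac12(\cas\nu-\cas\lambda-\cas\mu)}
 =q^{(\beta,\lambda)+\frac12(\cas(\kappa+\beta)-\cas\mu)} .
\]
Unless the operator is zero, $\kappa$ and $\kappa+\beta$ are both weights of
$V_\mu$. The second bound follows.
\qed

For a function $\sigma:\Lambda_\bbr\to\End\bbs$ put
\[
 \Op(\sigma)=\sum_{\lambda\in\Lambda_+}P_\lambda\otimes\sigma(\lambda).
\]
Let $\Sigma^j$ be the span of the smooth functions $\sigma$ which are supported
in $\Gamma\setminus\{0\}$ and which, outside a bounded set, are homogeneous of
some integer degree $\leq j$. For $\sigma\in\Sigma^j$ the operator
$\Op(\sigma)$ has order $\leq j$. As $|x|=\deg x$ is linear on $\Gamma$,
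\begin{equation}\label{Dsymbol}
 D=-(N+r-1)\otimes\cl(\hat\omega)+\Op(\phi),
\end{equation}
where $\phi\in\Sigma^1$ equals $(|x|+r-1)\cl(\bu(x)+\hat\omega)$ outside a
small neighbourhood of $0$.

\begin{lmma}\label{hardy}
Let $b=\delta^n(a)$ with $a\in C^\infty(X_q)$, and let $\sigma\in\Sigma^j$.
Then $(1-P)b\Op(\sigma)$ and $\Op(\sigma)b(1-P)$ are smoothing.
\end{lmma}
\prf
We first show that for $a\in\cla_m$ and $\lambda\in\Lambda\cap\Gamma$,
\begin{equation}\label{leak}
 \|(1-P)aP_\lambda\|\leq\|a\|\min\{1,\,2^{\wp(m)}q^{|\lambda|/C}\}.
\end{equation}
By (Q4), $\cla_m$ has an $L_2$-orthogonal basis of at most $\wp(m)$ elements
$C_{\xi,\eta}$, each of $L_2$-norm at least $2^{-Cm}$. Here $\xi\in V_\mu^H$
and $\eta\in V_\mu$ are unit weight vectors and $|\mu|\leq m_0m$. The
coefficients of $a$ in this basis are at most $2^{Cm}\|a\|$, so it is enough
to estimate one basis element.

In the notation of lemma~\ref{blocks}, the vectors
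$f_k^*(\xi\otimes v_\lambda)$ lie in $V_\nu^H$ and have weight $\nu-\beta$. If
$\beta=0$, the corresponding term has its range inside that of $P$. If
$\beta\neq0$ and one of these vectors is nonzero, then some $E_j$ does not kill
it, and necessarily $j\in J$. Then $\beta-\alpha_j\in\sfq_+$, so
$(\beta,\lambda)\geq\lambda_j\geq|\lambda|/C$. Now \eqref{leak} follows from
lemma~\ref{blocks}.

For $a\in\cla_m$ one has
$(1-P)\delta^n(a)P_\lambda=(N-|\lambda|)^n(1-P)aP_\lambda$, and
$\bigl|N-|\lambda|\bigr|\leq m_0m$ on the range of $(1-P)aP_\lambda$. So for
smooth $a$ and any $k$, remark~\ref{split} shows that
$\|(1+N)^k(1-P)bP_\lambda\|$ is rapidly decreasing on $\Lambda\cap\Gamma$.
Summing over $\lambda$ proves the first assertion. The second follows by
taking adjoints.
\qed

\subsection{Regularity}

Fix linear coordinates on $\Lambda_\bbr$. For a multi-index $\alpha$, let
$\partial^\alpha$ multiply the elements of $\clo(X_q)$ of left weight $\kappa$
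by $\kappa^\alpha$. An element $a\in\cla_m$ has at most $\wp(m)$ left weight
components. They lie in $\cla_m$, have norm at most $\|a\|$, and have weights
of size at most $m_0m$. So $\partial^\alpha$ extends to $C^\infty(X_q)$.

\begin{lmma}\label{calculus}
Let $b=\delta^n(a)$ with $a\in C^\infty(X_q)$, and let $\sigma\in\Sigma^j$. For
every $k\geq1$, the operator
\[
 \Op(\sigma)\,b-\sum_{|\alpha|<k}\frac1{\alpha!}\,
   \delta^n(\partial^\alpha a)\Op(\sigma^{(\alpha)})
\]
has order $\leq j-k$.
\end{lmma}
\prf
By lemma~\ref{hardy} we may compress the operator by $P$. Suppose that
$a\in\cla_m$ has left weight $\kappa$. Then
$PbP_\lambda=P_{\lambda+\kappa}bP_\lambda$, so the compression is
$Pb\Op(\sigma_\kappa)$, where
\[
 \sigma_\kappa(x)=\sigma(x+\kappa)-\sum_{|\alpha|<k}
   \frac{\kappa^\alpha}{\alpha!}\sigma^{(\alpha)}(x).
\]
Taylor's formula gives
$\|\sigma_\kappa(x)\|\leq C_{\sigma,k}(1+|\kappa|)^{k+|j-k|}(1+|x|)^{j-k}$.
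Together with \eqref{degree}, this bounds each of the norms that define order
$\leq j-k$ by $\|a\|$ times a polynomial in $m$. We may therefore sum over
$\kappa$ and $m$.
\qed

\begin{ppsn}\label{regular}
The triple $(C^\infty(X_q),\clh\otimes\bbs,D)$ is a regular $d^+$-summable
spectral triple. Its dimension spectrum is simple and is contained in
$\{k\in\bbz:k\leq d\}$. If $r=1$, it is contained in $\{1,\ldots,d\}$, and
$[P,b]$ is smoothing for all $b\in\cld$.
\end{ppsn}
\prf
Let $\Psi$ be the set of operators which, for every $k$, agree modulo order
$\leq-k$ with a finite sum
\[
 b_0+\sum_{i\geq1}b_i\Op(\sigma_i),\qquad
 b_0\in\cld\otimes\End\bbs,\quad b_i\in\cld,\quad\sigma_i\in\Sigma^0 .
\]
Since $\Op(\sigma)\Op(\sigma')=\Op(\sigma\sigma')$, lemma~\ref{calculus} shows
that $\Psi$ is an algebra of operators of order $\leq0$. By \eqref{Dsymbol} and
the same lemma,
\[
 \delta^n([D,a])=[D,\delta^n(a)]
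 =-\delta^{n+1}(a)\otimes\cl(\hat\omega)+[\Op(\phi),\delta^n(a)]\in\Psi .
\]
Together with \eqref{weyl}, this shows that we have a regular $d^+$-summable
spectral triple, and that $\mathscr B\subseteq\Psi$.

An operator of order $\leq-k$ has a zeta function holomorphic for
$\mathrm{Re}\,s>d-k$. The term $b_0$ is covered by corollary~\ref{bulk}. By
proposition~\ref{traces}(2), the zeta function of $b_i\Op(\sigma_i)$ differs by
an entire function from the left side of
\begin{equation}\label{poisson}
 \sum_{\lambda\in\Lambda}\psi(\lambda)(|\lambda|+r-1)^{-s}
 =\int_1^\infty I_\psi(y)\,(y+r-1)^{-s}\,dy+\text{an entire function},
\end{equation}
for some scalar $\psi\in\Sigma^j$ and some $j$. Here $I_\psi(y)$ is the
integral of $\psi$ over the hyperplane $\deg x=y$, with a suitably normalized
Lebesgue measure. Equation \eqref{poisson} follows from the Poisson summation
formula. The zero frequency gives the integral, and repeated integration by
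parts shows that the sum over the other frequencies is entire.

For large $y$ the function $I_\psi$ is a Laurent polynomial. Expanding it in
powers of $y+r-1$, we see that the integral is meromorphic with at most simple
poles, all at integers. No zeta function of a bounded operator has a pole with
$\mathrm{Re}\,s>d$. This proves the second assertion.

Let $r=1$. Apply lemma~\ref{calculus} to a symbol which equals $1$ far out on
the half-line $\Gamma$. Its derivatives have compact support, so $[P,b]$ is
smoothing for $b\in\cld$. Thus $\mathscr B\subseteq\cld+\cld P$ modulo
smoothing operators. By proposition~\ref{traces}, the zeta functions of these
operators have poles only at positive integers.
\qed

\subsection{The operators $Z_\lambda$}

To compute the index map and to locate the poles, we find a copy of the
$r$-torus in a corner of $C^\infty(X_q)$. Put
$Z_{\varpi_i}=C_{v_{\varpi_i},v'_i}$, where $v'_i\in V_{\varpi_i}$ is a unit
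lowest weight vector, and $Z_\lambda=\prod_iZ_{\varpi_i}^{\lambda_i}$ for
$\lambda\in\sfp_+$. Then $Z_\lambda=C_{v_\lambda,v'_\lambda}$ for a unit lowest
weight vector $v'_\lambda$, and in particular $\|Z_\lambda\|\leq1$. Applying
(Q3) in both indices gives the relation, familiar from \cite{LS},
\begin{equation}\label{qcommute}
 Z_\lambda C_{x,y}=q^{(\lambda,\,\wt x-w_0\wt y)}\,C_{x,y}Z_\lambda .
\end{equation}
The exponent vanishes when $C_{x,y}$ is a multiple of $Z_\mu$ or $Z_\mu^*$. So
the $Z_\lambda$ are commuting normal elements, and
$Z_\lambda Z_\mu=Z_{\lambda+\mu}$.

By (Q4),
\[
 h\bigl((Z_\omega^*Z_\omega)^n\bigr)=\|Z_{n\omega}\|_2^2
 =\prod_{\alpha>0}\frac{1-q^{2(\rho,\alpha)}}{1-q^{2(\rho,\alpha)}q^{2n(\omega,\alpha)}} .
\]
Expanding the geometric series, we recognize the moments of a probability
measure on $\{q^{2k}:k\in\bbn\}$ which has an atom at $1$. As $h$ is faithful,
the spectrum of $Z_\omega^*Z_\omega$ is the support of this measure. Let $e$ be
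the spectral projection at the isolated point $1$. Then
\[
 e\in C^\infty(X_q),\qquad h(e)>0,\qquad\|Z_\omega(1-e)\|\leq q .
\]

If $\lambda\in\Lambda_+$, then $Z_\omega^n=Z_\lambda Z_{n\omega-\lambda}$ for
large $n$. Both factors are contractions, so $Z_\lambda e$ is unitary in
$eC^\infty(X_q)e$. Hence $\lambda\mapsto Z_\lambda e$ extends to a unitary
representation $\jmath$ of $\Lambda=\Lambda_+-\Lambda_+$ in this corner. We
also write $\jmath:C(\widehat\Lambda)\to C(X_q)$ for the induced homomorphism,
where $\widehat\Lambda$ is the dual torus. The vectors
\[
 \epsilon_\lambda=h(e)^{-1/2}\jmath(\lambda)\in e\clh,\qquad\lambda\in\Lambda,
\]
have norm $1$ and distinct left weights, so they are orthonormal. They satisfy
$\jmath(\kappa)\epsilon_\lambda=\epsilon_{\lambda+\kappa}$. Put
$\Op_0(\sigma)=\sum_{\lambda\in\Lambda}
|\epsilon_\lambda\rangle\langle\epsilon_\lambda|\otimes\sigma(\lambda)$.

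\begin{lmma}\label{corner}
\begin{enumerate}
\item For every $k$, the norm of
$(1+N)^k(\epsilon_\lambda-Z_\lambda/\|Z_\lambda\|_2)$ decreases rapidly as
$\lambda\in\Lambda$ tends to infinity within a bounded distance of $\Gamma$.
\item For $\sigma\in\Sigma^j$, the operator $e\Op(\sigma)e-\Op_0(\sigma)$ is
smoothing.
\end{enumerate}
\end{lmma}
\prf
(1) For large $\lambda$ as in the statement, $\lambda-n\omega\in\Lambda_+$ for
some $n\geq|\lambda|/C$. Thus
$\xi_\lambda=(1-e)Z_\lambda=Z_\lambda-h(e)^{1/2}\epsilon_\lambda$ has norm at
most $q^{|\lambda|/C}$. In particular $\|Z_\lambda\|_2^2-h(e)$ decreases
exponentially. Since $e$ has order $\leq0$ and
$NZ_\lambda=|\lambda|Z_\lambda$, the norms $\|(1+N)^{2k}\xi_\lambda\|_2$ grow
at most polynomially. Now use
$\|(1+N)^k\xi_\lambda\|_2^2\leq\|(1+N)^{2k}\xi_\lambda\|_2\,\|\xi_\lambda\|_2$.

(2) Let $\lambda\in\Lambda_+$, let $y\in V_\lambda$ be a weight vector
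orthogonal to $v'_\lambda$, and put $a=C_{v_\lambda,y}$. Then
$\beta=\lambda-w_0\wt y$ is nonzero and $\lambda-\beta$ is a weight of
$V_\lambda$. As $F_iv_\lambda=0$ for $i\in I_0$, we have
$\beta-\alpha_j\in\sfq_+$ for some $j\in J$, and so $(\omega,\beta)\geq1$. By
\eqref{qcommute}, $\|ea\|=\|eZ_\omega^na\|\leq q^n\|a\|$ for all $n$. Hence
$ea=0$. It follows that
\[
 eP_\lambda e=\frac{h(e)}{\|Z_\lambda\|_2^2}\,
   |\epsilon_\lambda\rangle\langle\epsilon_\lambda| .
\]
The scalar tends to $1$ exponentially fast on $\Gamma$, and part~(1) finishes
the proof.
\qed

\begin{ppsn}\label{index}
The pull-back by $\jmath$ of the $K$-homology class of $D$ is the Dirac class
of the torus $\widehat\Lambda$. In particular the index map
$K_{d\bmod2}(C(X_q))\to\bbz$ of $D$ is surjective.
\end{ppsn}
\prf
The class of $D$ is represented by $F$, and its pull-back by $eFe$ on
$e\clh\otimes\bbs$. The closed span of the $\epsilon_\lambda$ is a copy of
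$\ell_2(\Lambda)$ which reduces $\jmath$. By lemma~\ref{corner}(2), modulo
compact operators, $eFe$ is the direct sum of multiplication by
$\cl(\bu(\lambda))$ on $\ell_2(\Lambda)\otimes\bbs$ and of the constant
$-\cl(\hat\omega)$ on the orthogonal complement. The second summand is a
degenerate Fredholm module. A homotopy from $\bu$ to $x/\|x\|$, through maps
homogeneous of degree $0$, gives an operator homotopy from the first summand to
the phase of the flat Dirac operator on $\widehat\Lambda$. The latter pairs to
$\pm1$ with the Bott class of the torus.
\qed

\subsection{The dimension spectrum}

It remains to show that all the poles allowed by proposition~\ref{regular}
occur.

\begin{ppsn}\label{positive}
The points $1,\ldots,d$ belong to the dimension spectrum.
\end{ppsn}
\prf
Let $\cld_0\subseteq\cld$ be generated by the $\delta^n(a)$ with
$a\in\clo(X_q)$. By a Vandermonde argument it contains the components
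$a^{[k]}$. In view of corollary~\ref{bulk}, it suffices to show that the
$\bar c_b$, $b\in\cld_0$, span all polynomials of degree less than $d$.

If $x,y\in\cld_0$ have degrees $-k$ and $k$, then $c_{yx}(n)=c_{xy}(n-k)$, and so
\begin{equation}\label{translate}
 \bar c_{yx}(n)=\bar c_{xy}(n-k).
\end{equation}
Put $\tau(b)=\lim_n\sum_{k\leq n}c_b(k)\big/\sum_{k\leq n}c_1(k)$. By
\eqref{weyl} the limit exists, and it is a fixed positive multiple of the
coefficient of $n^{d-1}$ in $\bar c_b$. The functional $\tau$ is positive,
satisfies $|\tau(b)|\leq\|b\|$, and vanishes in nonzero degrees. By
\eqref{translate} it is a trace on $\cld_0$.

Let $z=C_{v_\omega,v_\omega}$. Take an orthonormal weight basis $(\xi_i)$ of
$V_{n\omega}$ with $\xi_1=v_{n\omega}$, and put $x_i=C_{\xi_1,\xi_i}$, so that
$x_1=z^n$. By (Q4),
\[
 \sum_ix_ix_i^*=1=\sum_iq^{2(\rho,\,n\omega-\wt\xi_i)}x_i^*x_i .
\]
The coefficients on the right are less than $1$ for $i\neq1$. Applying $\tau$
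gives $\tau(x_i^*x_i)=0$ for $i\neq1$, and hence $\tau(z^{*n}z^n)=1$ for all $n$.

On the other hand, $z^{*n}$ is a coefficient of unit vectors with left weight
$-n\omega$. The first bound of lemma~\ref{blocks}, applied to it, gives
\[
 \|(z^n)_\mu\|\leq C\,(\dim V_{n\omega})\,q^{(\rho,\,n\omega-\mu)} .
\]
Only weights $\mu$ of $V_{n\omega}$ occur, so $n\omega-\mu\in\sfq_+$. If
$\deg\mu\leq n|\omega|/2$, the exponent is at least $n/C$. So the components of
$z^n$ of degree at most $n|\omega|/2$ contribute an exponentially small amount
to $\tau(z^{*n}z^n)$. For large $n$ there is therefore a component $x$ of
$z^n$, of degree greater than $n|\omega|/2$, with $\tau(x^*x)>0$. Expanding $x$
and using the triangle inequality, we find a product $y=y_n\cdots y_1$ of
homogeneous components of $z$, of the same total degree, with $\tau(y^*y)>0$.

The polynomial $\bar c_{y^*y}$ has degree exactly $d-1$. Let $k_i$ be the
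degree of $y_i\cdots y_1$. Moving this factor from the right end of $y^*y$ to
the left end and using \eqref{translate}, we see that
$\bar c_{y^*y}(\cdot-k_i)$ equals $\bar c_b$ for some $b\in\cld_0$. The
increments of the $k_i$ are bounded independently of $n$, and
$k_n>n|\omega|/2$. So for large $n$ the $k_i$ take at least $d$ distinct
values. Finally, $d$ distinct translates of a polynomial of degree $d-1$ span
all polynomials of degree less than $d$.
\qed

\begin{ppsn}\label{negative}
If $r\geq2$, every integer $k\leq0$ belongs to the dimension spectrum.
\end{ppsn}
\prf
Choose $0\neq\kappa\in\Lambda$ with $\deg\kappa=0$, and put $v=\jmath(\kappa)$.
For an operator with $T=eTe$ put $\nabla T=v^*Tv-T$. For a function put
$\nabla\sigma=\sigma(\cdot+\kappa)-\sigma$. Then
$\nabla\Op_0(\sigma)=\Op_0(\nabla\sigma)$. Since $\nabla(eDe)=v^*[D,v]e$ and
$\nabla(eNe)=v^*\delta(v)e$, we have for $n\geq1$
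\[
 T_n=\nabla^n(eDe)\in\mathscr B,\qquad b_n=\nabla^n(eNe)\in\cld .
\]
By \eqref{Dsymbol} and lemma~\ref{corner}(2),
$T_n\equiv-b_n\otimes\cl(\hat\omega)+\Op_0(\nabla^n\phi)$ modulo smoothing
operators.

The function $\nabla^n\phi$ is supported within a bounded distance of $\Gamma$.
For large $\lambda$ in this region, $|\lambda+i\kappa|=|\lambda|$ for
$0\leq i\leq n$. So by lemma~\ref{corner}(1), each vector
$v^{*i}eNev^i\epsilon_\lambda$ equals $|\lambda|\epsilon_\lambda$ up to an error
which decreases rapidly in all the norms $\|(1+N)^j\cdot\|_2$. The leading
terms cancel in $b_n\epsilon_\lambda$. Hence $b_n\Op_0(\nabla^n\phi)$ and its
adjoint are smoothing, and
\[
 T_n^2\equiv b_n^2\otimes1+\Op_0\bigl((\nabla^n\phi)^2\bigr).
\]
By corollary~\ref{bulk}, the first term has no pole at any $k\leq0$. By
lemma~\ref{corner}(1), the zeta function of the second term is, up to an
entire function and the factor $\dim\bbs$,
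\begin{equation}\label{torussum}
 \sum_\lambda\|\nabla^n\bu(\lambda)\|^2\,(|\lambda|+r-1)^{2-s},
\end{equation}
where finitely many $\lambda$ are omitted.

Let $\psi=\|\partial_\kappa^n\bu\|^2$, where $\partial_\kappa$ is the
directional derivative. This function is homogeneous of degree $-2n$. It is not
zero, because $\bu+\hat\omega$ is nonzero and compactly supported on the
hyperplane $\deg x=1$, to which $\kappa$ is parallel. Taylor's formula gives
\[
 \|\nabla^n\bu\|^2=\psi+\tfrac n2\,\partial_\kappa\psi+O(|x|^{-2n-2}).
\]
Put $p=r-2n$. In \eqref{poisson} we have, for large $y$,
$I_{\partial_\kappa\psi}(y)=0$ and $I_\psi(y)=Ay^{p-1}$ with $A>0$. Up to a
function holomorphic for $\mathrm{Re}\,s>p$, the sum \eqref{torussum} is
therefore
\[
 A\int_1^\infty y^{p-1}(y+r-1)^{2-s}\,dy .
\]
Its residue at $p+2$ is $A$, and its residue at $p+1$ is $-A(p-1)(r-1)$. Every
integer $k\leq0$ equals $p+2$ or $p+1$ for some $n\geq1$. In the second case
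$p<0$, so the residue is again nonzero.
\qed

Propositions~\ref{regular}, \ref{index}, \ref{positive} and \ref{negative}
together prove our main result.

\begin{thm}\label{main}
Let $G$ be a simply connected compact semisimple Lie group and let $0<q<1$. Let
$\Lambda$ be a lattice of rank $r\geq1$ generated by dominant weights, let
$X_q$ be the associated homogeneous space, and let $d=\dim X$. Then
\[
 \bigl(C^\infty(X_q),\ L_2(X_q)\otimes\bbs,\ D\bigr)
\]
is a $G_q$-equivariant, $d^+$-summable, regular spectral triple with the parity
of $d$. Its algebra is stable under holomorphic functional calculus in
$C(X_q)$, and its index map is onto $\bbz$. Its dimension spectrum is simple.
It equals $\{1,\ldots,d\}$ if $r=1$, and $\{k\in\bbz:k\leq d\}$ if $r\geq2$.
\end{thm}

In particular the local index theorem of \cite{CM} applies on all these spaces.
Taking $\Lambda=\sfp$, it applies on every $G_q$, with $d=\dim G$.

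\subsection{The case $r=1$}

\begin{rmrk}\rm
Let $G=SU(\ell+1)$ and $\Lambda=\bbz\varpi_\ell$, so that $X_q=S_q^{2\ell+1}$.
The basis vectors $e_{\mathbf r^{nk},\mathbf s}$ of \cite[\S4.2]{PS} lie in the
range of $p_\lambda$ for $\lambda=n\varpi_1+k\varpi_\ell$, and have left weight
$(k-n)\varpi_\ell$. (The norm formula of \cite[\S4.1]{PS} agrees with (Q4), which
fixes the sign.) So $N=n+k$, and $P$ projects onto the vectors with $n=0$.
Hence $D$ is the operator $D_{eq}$ of \cite{CP3,PS}.

Every element of the smooth algebra of \cite{PS} is mapped by the faithful
representation $\pi_\ell$ of that paper into the algebra $\cla_\ell^\infty$ of
\cite[\S3.2]{PS}. The latter consists of series of words in finitely many
contractions, with coefficients summable against every power of the word
length. These contractions are obtained there from the generators by algebraic
operations and holomorphic functional calculus, so they come from our
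$C^\infty(X_q)$. Halving a word repeatedly and using \eqref{leibniz} shows that
its norms $\|\cdot\|_{(k)}$ grow polynomially with its length. So the series
converge in $C^\infty(X_q)$. Our algebra thus contains that of \cite{PS}. As
the poles in proposition~\ref{positive} come from the coordinate algebra, the
main theorem of \cite{PS} follows.
\end{rmrk}

Since $[P,a]$ is smoothing when $r=1$, the index has a short local expression.
It extends the formula of Connes \cite{Co} for $SU_q(2)$. For the spheres, a
local index computation was left for later work in \cite{PS}.

\begin{crlre}
Let $r=1$ and let $u$ be a unitary matrix over $C^\infty(X_q)$. Then
\[
 \mathrm{Index}(PuP)=\sum_{k=1}^{(d+1)/2}\frac{(-1)^k}{k}\,
 \mathop{\mathrm{Res}}_{s=k}\Tr\bigl(u^*\delta^k(u)P|D|^{-s}\bigr).
\]
\end{crlre}
\prf
Put $T=PuP$. The operators $P-T^*T$ and $P-TT^*$ are smoothing. So the index is
the value at $0$ of the entire function $\Tr([T,T^*]|D|^{-s})$, which equals
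$\Tr(T^*[|D|^{-s},T])$ for large $\mathrm{Re}\,s$. The usual commutator
expansion (\cite[appendix~B]{CM}) reads
\[
 [|D|^{-s},T]=\sum_{k=1}^d\binom{-s}{k}\delta^k(T)|D|^{-s-k}+s\,R(s),
\]
where $R(s)$ is holomorphic and of trace class for $\mathrm{Re}\,s>-1$. Now
$\binom{-s}{k}=(-1)^ks/k+O(s^2)$, all poles are simple, and
$T^*\delta^k(T)\equiv u^*\delta^k(u)P$ modulo smoothing operators. This gives
the formula with the sum taken up to $d$. The flag manifold under $X$ has
complex dimension $(d-1)/2$, so $\Tr P_\lambda=O(|\lambda|^{(d-1)/2})$ on
$\Lambda_+$. The terms with $k>(d+1)/2$ therefore vanish.
\qed

\end{document}
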